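\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[paper=a4paper, left=1.4in, right=1.4in, top=1.4in, bottom=1.4in]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\vspace{-3em}From balancing weights to the sharp Khinchin-type inequality for negative moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the sharp inequality of Chasapis, K\"onig and Tkocz between the negative moments and the variance of sums of independent uniform random variables. A monotonicity argument reduces the problem to a one-parameter family, which is then handled by a single pointwise bound.
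\end{abstract}

\section{Introduction}

Ball proved in \cite{Ball} that every hyperplane section of the unit cube has volume at most $\sqrt2$. The volume of the central section orthogonal to a unit vector $a$ equals $\lim_{p\to1-}(1-p)\E|\sum_k a_kU_k|^{-p}$, where the $U_k$ are independent and uniform on $[-1,1]$, so his theorem is an endpoint case of a Khinchin-type inequality. Chasapis, K\"onig and Tkocz \cite{CKT} found the best constant in that inequality for every $p\in(0,1)$. Their answer has a phase transition: the extremiser is Gaussian for small $p$, and is a sum with two equal weights for $p$ close to $1$.

The proof in \cite{CKT}, the only one we know, follows the scheme of Haagerup \cite{Haa}, Ball \cite{Ball}, and Nazarov and Podkorytov \cite{NP}; see also \cite{CGT,CST}. If all weights are small, H\"older's inequality leads to a family of bounds on integrals of $|\frac{\sin t}{t}|^s$, proved by comparing distribution functions. If one weight is large, a strengthened inequality is proved by induction. Both parts need delicate estimates. The endpoint case has since been simplified. Melbourne and Roberto \cite{MR} proved Ball's integral inequality by transport, and Tang and Tkocz \cite{TT,TT2} gave a very short proof of cube slicing by passing to the first moment, which is Schur-convex in the squared weights. The latter argument concerns the endpoint only, and we do not use it.

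The purpose of this note is to prove the theorem of \cite{CKT} in its whole range by a simpler route. We do not separate large weights from small ones, we treat the two phases together, and the only numerical estimate we need is $\pi^2>15/2$.

Throughout, $U,U_1,U_2,\dots$ are uniform on $[-1,1]$, $Z$ is a standard Gaussian random variable, and all of them are independent. We write $y_+=\max\{y,0\}$.

\section{Results}

For $p\in(0,1)$, put
\begin{align*}
c_2(p)&=\E\left|\frac{U_1+U_2}{\sqrt2}\right|^{-p}=\frac{2^{1-p/2}}{(1-p)(2-p)},\\
c_\infty(p)&=\E\left|\frac{Z}{\sqrt3}\right|^{-p}=\frac{(3/2)^{p/2}}{\sqrt\pi}\,\Gamma\left(\frac{1-p}{2}\right).
\end{align*}

\begin{theorem}[Chasapis, K\"onig and Tkocz \cite{CKT}]\label{thm:main}
For every $p\in(0,1)$, every $n\geq1$ and all real numbers $a_1,\dots,a_n$, not all zero,
\begin{equation}\label{eq:main}
\E\left|\sum_{k=1}^na_kU_k\right|^{-p}\leq\max\{c_2(p),c_\infty(p)\}\left(\sum_{k=1}^na_k^2\right)^{-p/2}.
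\end{equation}
\end{theorem}

\begin{remark}
The constant is optimal: take $n$ equal weights, with $n=2$ or $n\to\infty$. Multiplying \eqref{eq:main} by $1-p$ and letting $p\to1$ gives Ball's bound $\max\{\sqrt2,\sqrt{6/\pi}\}=\sqrt2$. It is shown in \cite{CKT} that $c_2$ overtakes $c_\infty$ at $p=0.793...$, but our proof does not need to know which of the two is larger.
\end{remark}

We derive Theorem \ref{thm:main} from two statements. The first does not involve $p$, and appears to be new.

\begin{theorem}\label{thm:red}
Let $n\geq2$ and $a_1\geq\dots\geq a_n\geq0$, with $a_1>0$. Define $u>0$ and $\sigma\geq0$ by $2u^2=a_1^2+a_2^2$ and $3\sigma^2=\sum_{k\geq3}a_k^2$. Then, for every $r>0$,
\begin{equation}\label{eq:red}
\E\left(r-\Big|\sum_{k=1}^na_kU_k\Big|\right)_+\leq\E\Big(r-\big|u(U_1+U_2)+\sigma Z\big|\Big)_+.
\end{equation}
\end{theorem}

The second bounds the negative moments of the variable on the right by an average of the two constants.

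\begin{proposition}\label{prop:one}
Let $p\in(0,1)$ and $x\geq0$. Then $\mu=e^{-\pi^2x/6}(1+x/2)^{p/2}$ lies in $(0,1]$, and
\[
(2+x)^{p/2}\,\E\left|U_1+U_2+\sqrt{x/3}\,Z\right|^{-p}\leq\mu\,c_2(p)+(1-\mu)\,c_\infty(p).
\]
\end{proposition}

\section{Proof overview}

To \emph{balance} two weights means to make them equal while keeping the sum of their squares fixed. Lata\l a and Oleszkiewicz \cite{LO} showed that the moments of order at least $1$ are monotone under balancing any pair; see also \cite{BC,ENT}. This fails for negative moments. Our main observation is that it remains true for suitably chosen pairs.

\emph{Step I (Section \ref{sec:bal}).} The left side of \eqref{eq:red} does not decrease when the two \emph{largest} weights are balanced. Once these are equal, it does not decrease when any other weight is balanced against a zero weight, that is, split in two. Repeated splitting gives Theorem \ref{thm:red}. Both claims hold for the same reason. The rate of change under balancing is described by a function which first falls and then rises on $[0,\infty)$, and this shape survives the addition of the other summands, provided that they are added in decreasing order of weight.

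\emph{Step II (Section \ref{sec:one}).} In the remaining one-parameter problem the characteristic function is nonnegative. Proposition \ref{prop:one} follows by integrating a product of two functions which both change sign at $\pi$.

Comparing expectations by counting sign changes is a classical idea, see \cite{KN}, and it is applied to sums of uniforms in \cite{ENT}. Lemma \ref{lm:avg} is a relative of the fact that averaging over intervals preserves unimodality \cite{Ibr}. As in \cite{CKT}, Step II uses the formula of Gorin and Favorov \cite{GF} and Euler's product for the sine.

\section{Technical lemmas}

For $a>0$, let $\V_a$ be the set of even, continuous, compactly supported functions $g\colon\R\to\R$ with $\int_\R g=0$ such that
\begin{enumerate}[(V1)]
\item for some $c\geq0$, $g$ is nonincreasing on $[0,c]$ and nondecreasing on $[c,\infty)$;
\item $g(w)\leq g(v)$ whenever $0\leq v\leq w$ and $v+w\leq2a$.
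\end{enumerate}
Clearly $\V_a\subset\V_b$ for $0<b\leq a$. Since $g$ vanishes at infinity, (V1) implies $g\leq0$ on $[c,\infty)$, and therefore
\begin{equation}\label{eq:qc}
g(w)\leq\max\{g(v),0\},\qquad 0\leq v\leq w.
\end{equation}
Thus on $[0,\infty)$, once $g$ is nonpositive it stays so. As $\int_0^\infty g=0$, it follows that
\begin{equation}\label{eq:prim}
\int_0^rg\geq0,\qquad r\geq0.
\end{equation}
In particular $g(0)\geq0$, and by \eqref{eq:qc} the maximum of $g$ is attained at $0$. Note that (V2) was not used here.

The first lemma is the key to the proof.

\begin{lemma}\label{lm:avg}
If $g\in\V_a$, then $h(r)=\E g(r+aU)$ also belongs to $\V_a$. Consequently, for all $b_1,\dots,b_l\in[0,a]$, the function $r\mapsto\E g(r+\sum_kb_kU_k)$ attains its maximum at $0$.
\end{lemma}

\begin{proof}
The function $h$ is even, $C^1$ and compactly supported, it has integral zero, and
\[
2a\,h'(r)=g(r+a)-g(|r-a|),\qquad r\geq0.
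\]
For $r\leq a$ this is nonpositive by (V2). For $r\geq a$, by (V1), it is nonpositive while $r+a\leq c$, nondecreasing in $r$ while $r-a\leq c\leq r+a$, and nonnegative once $c\leq r-a$. So $h'$ is first nonpositive and then nonnegative, that is, $h$ satisfies (V1).

If $0\leq v\leq w$ and $v+w\leq2a$, then $v\leq a$. Since $h$ is nonincreasing on $[0,a]$, \eqref{eq:prim} gives
\[
h(v)\geq h(a)=\frac1{2a}\int_0^{2a}g\geq0.
\]
Now \eqref{eq:qc}, applied to $h$, yields $h(w)\leq h(v)$. This is (V2).

For the last assertion, discard the zero $b_k$, arrange the others in decreasing order, and apply the first assertion repeatedly, using $\V_a\subset\V_{b_1}\subset\V_{b_2}\subset\dots$.
\end{proof}

Two summands with equal weights can be added even when that weight is large.

\begin{lemma}\label{lm:two}
If $g\in\V_b$ for some $b>0$, and $g$ vanishes outside $[-2u,2u]$, then $h(r)=\E g(r+uU_1+uU_2)$ belongs to $\V_u$.
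\end{lemma}

\begin{proof}
Again $h$ is even, $C^1$ and compactly supported, with integral zero. The primitive $G(r)=\int_0^rg$ is odd, vanishes outside $[-2u,2u]$, and is nonnegative on $[0,\infty)$ by \eqref{eq:prim}. For $r\geq0$ we have
\[
4u^2h'(r)=G(r+2u)-2G(r)+G(r-2u)=G(r-2u)-2G(r).
\]
This is nonpositive on $[0,2u]$ and nonnegative on $[2u,\infty)$, which gives both (V1) and (V2).
\end{proof}

Next we describe the effect of balancing. Fix $m>0$. For $\theta\in[0,m]$, define $a=a(\theta)$ and $b=b(\theta)$ by
\begin{equation}\label{eq:path}
a\geq b\geq0,\qquad a^2+b^2=m,\qquad 2ab=\theta,
\end{equation}
and let $X_\theta=aU_1+bU_2$. As $\theta$ grows, $a$ decreases and $b$ increases, until they meet at $\theta=m$.

\begin{lemma}\label{lm:ker}
The derivative $g_\theta(r)=-\partial_\theta\E|r+X_\theta|$ exists and is continuous in $(\theta,r)\in(0,m)\times\R$. The function $g_\theta$ vanishes for $|r|\geq a+b$ and belongs to $\V_b$.
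\end{lemma}

\begin{proof}
Let $s=a+b=\sqrt{m+\theta}$ and $d=a-b=\sqrt{m-\theta}$. The density of $X_\theta$ is a trapezoid, and
\[
\Prob(|X_\theta|>t)=\frac{(s-t)_+^2-(d-t)_+^2}{2\theta},\qquad t\geq0.
\]
By symmetry, $\E|r+X_\theta|=\E\max\{|r|,|X_\theta|\}=|r|+\int_{|r|}^\infty\Prob(|X_\theta|>t)\,\dd t$, so
\[
g_\theta(r)=-\int_{|r|}^\infty\partial_\theta\Prob(|X_\theta|>t)\,\dd t.
\]
Hence $g_\theta(r)$ is jointly continuous, is even in $r$, and vanishes for $|r|\geq s$. Moreover, $\int_\R g_\theta=-\partial_\theta\E X_\theta^2=0$.

For $r>0$ we have $g_\theta'(r)=\partial_\theta\Prob(|X_\theta|>r)$. On $(0,d)$ this equals $\partial_\theta(1-r/a)\leq0$. On $(d,s)$,
\[
g_\theta'(r)=\frac{s-r}{2\theta s}-\frac{(s-r)^2}{2\theta^2}=\frac{(s-r)(r-c)}{2\theta^2},\qquad\text{where } c=\frac ms.
\]
Since $sd\leq m\leq s^2$, we have $d\leq c\leq s$, and (V1) follows.

To check (V2), let $0\leq v\leq w$ and $v+w\leq2b$. We may assume that $w>d$. Put $v'=\max\{v,d\}$. Then $g_\theta(v')\leq g_\theta(v)$, and $v'+w\leq d+2b=s\leq2c$, the last inequality being $s^2\leq2m$. As $g_\theta'$ is concave on $[d,s]$, Jensen's inequality gives
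\[
g_\theta(w)-g_\theta(v')\leq(w-v')\,g_\theta'\left(\frac{v'+w}{2}\right)\leq0.\qedhere
\]
\end{proof}

The last lemma is the pointwise bound for Step II.

\begin{lemma}\label{lm:sinc}
The difference $\left(\frac{\sin t}{t}\right)^2-\left(1-\frac{t^4}{\pi^4}\right)e^{-t^2/3}$ is nonpositive on $(0,\pi]$ and nonnegative on $[\pi,\infty)$.
\end{lemma}

\begin{proof}
The second claim is obvious. For $z\in[0,1]$ we have $\frac{1-z}{1+z}\leq e^{-2z}$, that is, $(1-z)^2\leq(1-z^2)e^{-2z}$. For $t\in(0,\pi]$ and $z_k=t^2/(\pi k)^2$, Euler's product gives
\[
\left(\frac{\sin t}{t}\right)^2=\prod_{k\geq1}(1-z_k)^2\leq(1-z_1^2)\,e^{-2\sum_kz_k}=\left(1-\frac{t^4}{\pi^4}\right)e^{-t^2/3}.\qedhere
\]
\end{proof}

\section{Proofs}

\subsection{Two weights are balanced}\label{sec:bal}

\begin{lemma}\label{lm:bal}
Let $\alpha>\beta\geq0$ and $m=\alpha^2+\beta^2$. Let $R$ be a finite sum of one of the following forms:
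\begin{enumerate}[(i)]
\item $R=\sum_{k\geq3}b_kU_k$, with all $b_k\in[0,\beta]$;
\item $R=u(U_3+U_4)+\sum_{k\geq5}b_kU_k$, with $\alpha\leq u$ and all $b_k\in[0,u]$.
\end{enumerate}
Then, for every $r>0$,
\[
\E\Big(r-\big|\alpha U_1+\beta U_2+R\big|\Big)_+\leq\E\Big(r-\big|\sqrt{m/2}\,(U_1+U_2)+R\big|\Big)_+.
\]
\end{lemma}

\begin{proof}
We follow the path \eqref{eq:path} from $\theta=2\alpha\beta$ to $\theta=m$. Along it, $\beta\leq b\leq a\leq\alpha$. For $2\alpha\beta<\theta<m$, the function $h_\theta(r)=\E g_\theta(r+R)$ attains its maximum at $0$. In case (i) this follows from Lemma \ref{lm:avg}, because $g_\theta\in\V_b$ and $b\geq\beta$. In case (ii) we have $a+b\leq2u$, so we apply first Lemma \ref{lm:two} and then Lemma \ref{lm:avg}.

For a bounded symmetric random variable $W$,
\[
\E(r-|W|)_+=\E\max\{r,|W|\}-\E|W|=\E|r+W|-\E|W|.
\]
Take $W=X_\theta+R$. By Lemma \ref{lm:ker} and the boundedness of $R$, we can differentiate under the expectation, and we get
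\[
\partial_\theta\,\E\big(r-|X_\theta+R|\big)_+=h_\theta(0)-h_\theta(r)\geq0.
\]
The expectation is continuous in $\theta$ up to the endpoints, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
By Lemma \ref{lm:bal}(i), replacing $(a_1,a_2)$ with $(u,u)$ does not decrease the left side of \eqref{eq:red}. All the other weights are at most $u$. By Lemma \ref{lm:bal}(ii) with $\beta=0$, neither does replacing any other weight $\alpha$ with the two weights $\alpha/\sqrt2,\alpha/\sqrt2$. After $j$ rounds of such splitting, each $U_k$ with $k\geq3$ has been replaced with $2^{-j/2}$ times a sum of $2^j$ independent uniform variables. Let $j\to\infty$. Since $y\mapsto(r-|y|)_+$ is bounded and continuous, the central limit theorem gives \eqref{eq:red}.
\end{proof}

\subsection{Fourier-analytic formula}

We need the following special case of \cite[Lemma 3]{GF}, whose short proof we include.

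\begin{lemma}\label{lm:four}
For $p\in(0,1)$ there is a constant $\kappa_p>0$ such that every random variable $X$ with a nonnegative characteristic function $\phi$ satisfies
\[
\E|X|^{-p}=\kappa_p\int_0^\infty\phi(t)\,t^{p-1}\,\dd t.
\]
\end{lemma}

\begin{proof}
We have $\E e^{-s^2X^2/2}=\E\phi(s|Z|)$. Integrate this against $s^{p-1}\dd s$ over $(0,\infty)$. By Tonelli's theorem and a change of variables on each side,
\[
\E|X|^{-p}\int_0^\infty e^{-t^2/2}t^{p-1}\,\dd t=\E|Z|^{-p}\int_0^\infty\phi(t)\,t^{p-1}\,\dd t.\qedhere
\]
\end{proof}

\subsection{One parameter is left}\label{sec:one}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Let $\lambda=e^{-\pi^2x/6}$. Since $\pi^2>15/2$,
\begin{equation}\label{eq:lam}
\lambda\leq e^{-5x/4}\leq(1+x/2)^{-5/2}.
\end{equation}
In particular $\mu=\lambda(1+x/2)^{p/2}\leq1$. The function $\psi(t)=e^{-xt^2/6}-\lambda$ is nonnegative on $(0,\pi]$ and nonpositive on $[\pi,\infty)$. By Lemma \ref{lm:sinc}, for all $t>0$,
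\begin{equation}\label{eq:point}
\left(\frac{\sin t}{t}\right)^2\psi(t)\leq e^{-t^2/3}\psi(t)-\frac{t^4}{\pi^4}\,e^{-t^2/3}\psi(t).
\end{equation}
We integrate this against $\kappa_pt^{p-1}\dd t$. The last term can be dropped, because by scaling and \eqref{eq:lam},
\[
\int_0^\infty t^{p+3}e^{-t^2/3}\psi(t)\,\dd t=\Big((1+x/2)^{-(p+4)/2}-\lambda\Big)\int_0^\infty t^{p+3}e^{-t^2/3}\,\dd t\geq0.
\]
The characteristic functions of $U$ and $\sqrt{y/3}\,Z$ are $\frac{\sin t}{t}$ and $e^{-yt^2/6}$. So Lemma \ref{lm:four} evaluates the other two terms, and we obtain
\[
\E\left|U_1+U_2+\sqrt{x/3}\,Z\right|^{-p}-\lambda2^{-p/2}c_2(p)\leq\Big((2+x)^{-p/2}-\lambda2^{-p/2}\Big)c_\infty(p).
\]
Multiplying by $(2+x)^{p/2}$ gives the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By symmetry and homogeneity, and after appending a zero weight if $n=1$, we may assume that $a_1\geq\dots\geq a_n\geq0$ and $a_1^2+a_2^2=2$. Put $x=\sum_{k\geq3}a_k^2$, so that $\sum_ka_k^2=2+x$. Since
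\[
|y|^{-p}=p(p+1)\int_0^\infty(r-|y|)_+\,r^{-p-2}\,\dd r,
\]
Theorem \ref{thm:red} and Proposition \ref{prop:one} give
\[
\E\left|\sum_{k=1}^na_kU_k\right|^{-p}\leq\E\left|U_1+U_2+\sqrt{x/3}\,Z\right|^{-p}\leq\frac{\mu\,c_2(p)+(1-\mu)\,c_\infty(p)}{(2+x)^{p/2}}.
\]
As $\mu\in(0,1]$, this implies \eqref{eq:main}.\hfill$\square$

\section{Conclusion}

The two extremisers in Theorem \ref{thm:main} are the ends $x=0$ and $x=\infty$ of the family produced by Theorem \ref{thm:red}. The normalised moment is at most an average of the values at these ends, which accounts for the phase transition.

The argument also applies to moments of order $q\in(0,1)$. Indeed,
\[
|y|^q=q(1-q)\int_0^\infty\big(r-(r-|y|)_+\big)\,r^{q-2}\,\dd r,
\]
so Theorem \ref{thm:red} reduces the lower bound to the same family. For symmetric $X$ with characteristic function $\phi$, the moment $\E|X|^q$ is a positive multiple of $\int_0^\infty(1-\phi(t))t^{-q-1}\dd t$, see \cite{Haa}. Subtracting both sides of \eqref{eq:point} from $1-\lambda$ and integrating against $t^{-q-1}\dd t$, we find as before that for every unit vector $a$,
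\[
\E\left|\sum_{k=1}^na_kU_k\right|^q\geq\min\left\{\E\left|\frac{U_1+U_2}{\sqrt2}\right|^q,\ \E\left|\frac{Z}{\sqrt3}\right|^q\right\}.
\]
This is the sharp inequality of Chasapis, Gurushankar and Tkocz \cite{CGT}, who also check that the minimum is the Gaussian term.

\end{document}
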